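\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Non-stationary walks on $GL_d(\R)$]
{Optimal strong approximation for non-stationary random walks on $GL_d(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the limit theorems of Cuny, Dedecker and Jan to products of
independent elements of $GL_d(\R)$ that need not have a common law. We prove the
Marcinkiewicz--Zygmund strong law, the functional central limit theorem, and the
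almost sure invariance principle with the optimal rate $o(n^{1/p})$ under a
moment of order $p$, for every $p>2$. Proximality is not required, and the almost
sure statements hold for matrix coefficients under the same moment. The main tool
is a Gaussian coupling for almost additive functionals of independent variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Y_n)_{n\ge1}$ be independent random elements of $G=GL_d(\R)$, $d\ge2$, and
put $A_n=Y_n\cdots Y_1$. This paper is about the fluctuations of $\log\|A_nx\|$,
for $x\neq0$ and the Euclidean norm. We write $N(g)=\max(\|g\|,\|g^{-1}\|)$. A law
on $G$ has a moment of order $p$ when $\log N$ belongs to $L^p$.

Suppose first that the $Y_n$ have a common law, which is strongly irreducible and
proximal. The central limit theorem is due to Le Page \cite{LP} under an
exponential moment, and to Benoist and Quint \cite{BQ} under a moment of order
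$2$. The main theorem of Cuny, Dedecker and Jan \cite{CDJ} gives the
Marcinkiewicz--Zygmund law for $1\le p<2$, the weak and strong invariance
principles for $p=2$, and a strong invariance principle with error $n^{1/p}$, up
to logarithms, for $2<p\le4$. Adapting the method of \cite{BLW}, Cuny, Dedecker
and Merlev\`ede \cite{CDM} reached the error $o(n^{1/p})$ for all $p>2$. This is
the rate of Koml\'os, Major and Tusn\'ady for real random variables
\cite{KMT,Ma}. Matrix coefficients are treated in \cite{CDJ} under a moment of
order $p+1$; sharp estimates for them in the proximal case are due to P\'eneau
\cite{Pe}. Barrientos and Malicet \cite{BM} study walks with a simple top Lyapunov
exponent. These results rest on stationarity and on a contracting projective
action.

Less is known when the law of $Y_n$ varies with $n$. Gorodetski and Kleptsyn
\cite{GK} proved a law of large numbers for laws in a compact set. With Monakov
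they obtained a central limit theorem in $SL_2(\R)$ \cite{GKM2}. Hafouta
\cite{Ha1,Ha2} proved limit theorems with rates, including a strong invariance
principle, under boundedness and contraction assumptions. For independent real
variables, Sakhanenko \cite{Sa} showed that the optimal rate does not require
identical distributions. To our knowledge, no such result was available for
matrices.

We prove the whole main theorem of \cite{CDJ}, with the error $o(n^{1/p})$ for
every $p>2$, for non-identically distributed matrices. Our non-degeneracy
condition is the one of \cite{GK}, imposed on every Grassmannian. It follows from
the hypotheses of \cite{CDJ}, and it does not force the projective action to
contract.

Without contraction there is no decay of dependence to exploit. We use only that
the logarithm of the norm is almost additive, a point of view taken for the
central limit theorem in \cite{MS,GKM2}. The new ingredient is a strong
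approximation for almost additive processes (Proposition \ref{coupling}). Its
proof builds on stochastic localization \cite{El} and on the martingale embedding
of Eldan, Mikulincer and Zhai \cite{EMZ}. The idea of correcting the total of each
block when blocks are merged appears in the work of Li and Wu \cite{LW} on
stationary Bernoulli shifts; here the correction is a rotation of the driving
Brownian motion. Almost additivity is obtained by adapting the energy method of
\cite{GKM1,Mo} and making quantitative Furstenberg's induction on the dimension of
a subspace \cite{Fu} (see \cite{BB} for related escape arguments).

Section \ref{S:res} contains the results. Sections \ref{S:aux} and \ref{S:gen}
state the tools, from which the main theorem is deduced in Section \ref{S:main}.
The remaining proofs are in Section \ref{S:int}, and Section \ref{S:ext} deals
with matrix coefficients.

\section{Results}\label{S:res}

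All intervals are intervals of positive integers. For $I=(a,b]$ put
$$A_I=Y_b\cdots Y_{a+1},\qquad S(I)=\log\|A_I\|,$$
and, for any sequence $(u_k)$, put $u(I)=\sum_{k\in I}u_k$. We abbreviate
$u((0,n])$ to $u(0,n]$, and likewise for $S$. An interval is \emph{dyadic} if it
has the form $(i2^j,(i+1)2^j]$. We denote the standard deviation by $\sd$, and set
$$\xi_k=1+\log N(Y_k),\qquad \Lambda_n=\E\log\|A_n\|.$$

Let $\Gr_i$ be the Grassmannian of $i$-dimensional subspaces of $\R^d$. A
probability $\tau$ on $G$ \emph{has a deterministic image} if, for some
$1\le i\le d-1$, there are probabilities $\nu,\nu'$ on $\Gr_i$ such that
$g\nu=\nu'$ for $\tau$-almost every $g$. We make two assumptions.

\begin{itemize}
\item[$(M_p)$] There is $\xi\in L^p$ such that $\P(\xi_k>t)\le\P(\xi>t)$ for all
$k$ and $t$.
\item[$(G)$] There is $n_0\ge1$ such that no weak limit point, as $k\to\infty$,
of the laws of $A_{(k,k+n_0]}$ has a deterministic image.
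\end{itemize}
Note that $(M_p)$ makes these laws tight.

The variances of the approximating Gaussian variables are read off from the walk.
Call a nonnegative sequence $(v_k)$ \emph{admissible} if there is $C$ such that
$$\big|v(I)^{1/2}-\sd(S(I))\big|\le C(\log b)^3
\quad\text{for every dyadic }I=(a,b]\text{ with }a\ge1.$$

\begin{theo}\label{main}
Assume $(G)$ and $(M_p)$, with $p\ge1$.
\begin{itemize}
\item[$(i)$] If $1\le p<2$, then for every unit vector $x$,
$$\log\|A_nx\|-\Lambda_n=o(n^{1/p})\quad\text{a.s.}$$
\end{itemize}
If $p\ge2$, admissible sequences exist, and each of them satisfies
$v(0,n]^{1/2}=\sd(\log\|A_n\|)+O((\log n)^4)$. Fix one. On an extension of the
probability space there are independent variables $Z_k$ with laws
$\mathcal N(0,v_k)$ such that
$$\Delta_{n,x}=\log\|A_nx\|-\Lambda_n-\sum_{k=1}^nZ_k$$
has the following properties.
\begin{itemize}
\item[$(ii)$] If $p=2$, then $\Delta_{n,x}=o(\sqrt{n\log\log n})$ a.s.\ for every
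unit vector $x$, and for every $\varepsilon>0$,
$$\lim_{n\to\infty}\ \sup_{\|x\|=1}
\P\Big(\max_{k\le n}|\Delta_{k,x}|>\varepsilon\sqrt n\Big)=0 .$$
\item[$(iii)$] If $p>2$, then $\Delta_{n,x}=o(n^{1/p})$ a.s.\ for every unit
vector $x$.
\end{itemize}
All these statements also hold with $\|A_n\|$ in place of $\|A_nx\|$.
\end{theo}

\begin{theo}\label{coef}
Assume $(G)$ and $(M_p)$, with $p\ge1$. For all unit vectors $x,y$,
$$\log\|A_nx\|-\log|\langle A_nx,y\rangle|=o(n^{1/p})\quad\text{a.s.}$$
Hence the almost sure statements of Theorem \ref{main} hold for
$\log|\langle A_nx,y\rangle|$, with the same variables $Z_k$.
\end{theo}

The next proposition shows that Theorem \ref{main} contains Theorem 1 of
\cite{CDJ} and its improvement in \cite{CDM}. The functional central limit
theorem, uniform in the starting point, follows from $(ii)$.

\begin{prop}\label{iid}
Let the $Y_k$ have a common law $\mu$ with a moment of order $p\ge1$, and let
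$\Gamma_\mu$ be the closed semigroup generated by its support.
\begin{itemize}
\item[$(a)$] Condition $(G)$ holds if and only if $\Gamma_\mu$ preserves no
probability on any $\Gr_i$, $1\le i\le d-1$. This is the case if $\mu$ is strongly
irreducible and proximal.
\item[$(b)$] Under $(G)$, $\Lambda_n=n\lambda_\mu+O((\log n)^2)$, where
$\lambda_\mu$ is the top Lyapunov exponent. If $p\ge2$, then
$n^{-1}\Var(\log\|A_n\|)$ has a limit $\sigma^2$, and the constant sequence
$v_k=\sigma^2$ is admissible.
\end{itemize}
\end{prop}

\noindent{\bf Remark.} Let $\mu_k$ be the law of $Y_k$, and let $\mu$ be strongly
irreducible and proximal. By $(a)$, some convolution power of $\mu$ has no
deterministic image. So $(G)$ holds if $\mu_k\ge a\mu$ for all $k$ and some $a>0$,
whatever the rest of $\mu_k$ is. Laws with a deterministic image form a weakly
closed set, so $(G)$ also holds if all the $\mu_k$ lie in a small enough weak
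neighbourhood of $\mu$. For $d=2$, $(G)$ is the measures condition of
\cite{GK,GKM2}. Non-proximal examples are given by laws that are Zariski dense in
the real group $SL_m(\mathbb C)\subset GL_{2m}(\R)$, $m\ge2$ (see
\cite[Section 3.2]{Zi}).

\smallskip
\noindent{\bf Remark.} The rate and the moment in $(iii)$ are optimal. Take
$Y_k=e^{V_k}Y_k^0$, where the $V_k$ are iid, square integrable, and independent of
an iid sequence $(Y_k^0)$ with compact support. The increments of $\log\|A_nx\|$
are $V_n+O(1)$, so the conclusion of $(iii)$ forces $V_n=o(n^{1/p})$ a.s., that
is, $\E|V_1|^p<\infty$.

\smallskip
\noindent{\bf Remark.} Three questions are left open. We prove no lower bound on
$\Var(\log\|A_n\|)$; see \cite{BQ} for the iid case and \cite{GKM2} for
$SL_2(\R)$. We do not obtain a logarithmic error under exponential moments.
Finally, $(G)$ is stronger than strong irreducibility: it excludes, for instance,
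walks in $SO(3)\otimes SL_2(\R)$.

\section{Auxiliary results on the cocycle}\label{S:aux}

In this section $(G)$ and $(M_1)$ are in force. The constants $C,c>0$ may depend
on the laws of the $Y_k$, but not on the intervals or vectors involved. We write
$\|\cdot\|_r$ for the $L^r$ norm and $|J|$ for the length of an interval.

\begin{prop}\label{escape}
There are $C,c>0$ such that, for every interval $J$ and all unit vectors $x,y$,
$$\P\big(|\langle A_Jx,y\rangle|<e^{-C\xi(J)}\big)\le Ce^{-c|J|}.$$
\end{prop}

This is proved in Section \ref{S:esc}. It gives almost additivity in the following
form. For $n\ge2$ put $m=m(n)=\lceil(\log n)^2\rceil$. Let $I^-$ consist of the
first $m$ points of $I$ and $I^+$ of the last $m$, with $I^\pm=I$ if $|I|\le m$.

\begin{lem}\label{defect}
Let $|I|\le n$, and let $g$ be a nonzero random matrix, possibly rectangular,
independent of $(Y_k)_{k\in I}$. Then
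$$0\le S(I)+\log\|g\|-\log\|A_Ig\|\le C\xi(I^-)+\Theta,$$
where $\|\Theta\|_r\le C_rn^{-3}\max_{k\in I}\|\xi_k\|_r$ for every $r\ge1$. The
same holds for $gA_I$, with $I^+$ in place of $I^-$.
\end{lem}

\noindent{\bf Proof.} The quantity to be bounded always lies in $[0,2\xi(I)]$. So
we may assume $|I|>m$. Put $J=I^-$ and write $A_I=g'A_J$. Let $x$ be a top left
singular vector of $g$, and $y$ a top right singular vector of $g'$. They are
independent of $(Y_k)_{k\in J}$, and
$$\|A_Ig\|\ge\|g'\|\,\|g\|\,|\langle A_Jx,y\rangle|,\qquad
S(I)\le\log\|g'\|+\xi(J).$$
With $C$ as in Proposition \ref{escape}, let
$B=\{|\langle A_Jx,y\rangle|<e^{-(C+1)\xi(J)}\}$. The inequality then holds with
the constant $C+2$ and with $\Theta=2\xi(I){\bf 1}_B$.

Given $k\in I$, choose an interval $J'\subset J$ that avoids $k$ and has length at
least $(m-1)/2$. We have
$|\langle A_Jx,y\rangle|\ge e^{-\xi(J\setminus J')}|\langle A_{J'}x',y'\rangle|$,
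for unit vectors $x',y'$ determined by $g$ and the matrices outside $J'$.
Proposition \ref{escape}, applied to $J'$, gives $\P(B\mid Y_k)\le Ce^{-cm}$.
Hence $\|\Theta\|_r\le Cne^{-cm/r}\max_k\|\xi_k\|_r$. The case of $gA_I$ is
symmetric. \hfill$\square$

\smallskip
In particular, if $I$ and $I'$ are adjacent and $|I\cup I'|\le n$, then
\begin{equation}\label{almost}
\|S(I)+S(I')-S(I\cup I')\|_r\le C_r(\log n)^2\max_{k\in I\cup I'}\|\xi_k\|_r .
\end{equation}

\section{General results for almost additive processes}\label{S:gen}

In this section $n=2^s$, and $\D$ is the family of dyadic subintervals of $(0,n]$.
The two halves of $I\in\D$, $|I|\ge2$, are denoted by $I^1$ and $I^2$.

\begin{prop}\label{coupling}
Let $q\ge2$, and let $\omega_1,\dots,\omega_n$ be independent random elements of a
Polish space. For each $I\in\D$, let $R_I$ be a bounded function of
$(\omega_k)_{k\in I}$ with $\|R_I\|_{2q}\le D$, and put
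$T(I)=\sum_{J\in\D,\,J\subset I}R_J$. After adjoining independent Brownian
motions, one can construct independent centered Gaussian variables
$Z_1,\dots,Z_n$ such that
$$\Big\|\max_{I\in\D}\big|T(I)-\E T(I)-Z(I)\big|\Big\|_q\le C_q\,D\,n^{5/q},$$
where $C_q$ depends only on $q$.
\end{prop}

Note that $R_I=T(I)-T(I^1)-T(I^2)$ may depend in any way on all the variables in
$I$. The proof is in Section \ref{S:cou}. It uses two deterministic lemmas, which
are needed in Section \ref{S:main} as well. For $g\in\R^n$, let $|g|$ be its
Euclidean length, and let $g_I$ be the vector that equals $g$ on $I$ and vanishes
elsewhere.

\begin{lem}\label{topdown}
Let $c_I\ge0$, $I\in\D$, satisfy $|c_I-(c_{I^1}^2+c_{I^2}^2)^{1/2}|\le a$ whenever
$|I|\ge2$. Then there is $g\in\R_+^n$ such that $\big||g_I|-c_I\big|\le sa$ for
all $I\in\D$.
\end{lem}

\noindent{\bf Proof.} Put $\gamma_{(0,n]}=c_{(0,n]}$. Given $\gamma_I$, let
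$(\gamma_{I^1},\gamma_{I^2})$ be the nonnegative vector of length $\gamma_I$ with
the direction of $(c_{I^1},c_{I^2})$, or with that of $(1,1)$ if
$c_{I^1}=c_{I^2}=0$. Then $|\gamma_{I^i}-c_{I^i}|\le|\gamma_I-c_I|+a$. Take
$g_k=\gamma_{\{k\}}$, so that $|g_I|=\gamma_I$. \hfill$\square$

\begin{lem}\label{rotate}
Let $g\in\R_+^n$. For $I\in\D$ let $h_I\in\R^n$ be supported on $I$, with
$h_I\in\R^n_+$ when $|I|=1$. Suppose that $\big||h_I|-|g_I|\big|\le a$ for all
$I$, and that $|h_I-h_{I^1}-h_{I^2}|\le a$ when $|I|\ge2$. Then there is an
orthogonal matrix $O$, which is a Borel function of $g$ and the $h_I$, such that
$$|Oh_I-g_I|\le(6s+1)a\qquad\text{for all }I\in\D.$$
\end{lem}

\noindent{\bf Proof.} We construct orthogonal maps $O_I$ of $\R^I$ with
$|O_Ih_I-g_I|\le a$, starting from $O_I=1$ when $|I|=1$. For $|I|\ge2$, put
$O'=O_{I^1}\oplus O_{I^2}$ and $w=O'h_I$. Then $|w-g_I|\le3a$. Let $U$ be a plane
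rotation of $\R^I$ taking $w/|w|$ to $g_I/|g_I|$, or the identity if $w$ or $g_I$
vanishes. Put $O_I=UO'$. Then $|O_Ih_I-g_I|=\big||h_I|-|g_I|\big|\le a$, and
$$\|U-\mathrm{Id}\|\,|g_I|\le2|w-g_I|\le6a.$$
For $J\subsetneq I$ we have $|g_J|\le|g_I|$, and so
$|O_Ih_J-g_J|\le|O'h_J-g_J|+6a$. Take $O=O_{(0,n]}$. \hfill$\square$

\smallskip
For the large matrices we shall use the classical theory of independent sums.

\begin{prop}\label{indep}
Let $(X_k)$ be independent, with $\P(|X_k|>t)\le\P(\xi>t)$ for all $k,t$ and some
$\xi\in L^p$. If $1\le p<2$, then $\sum_{k\le n}(X_k-\E X_k)=o(n^{1/p})$ a.s. If
$p\ge2$, then after adjoining independent randomness one can construct independent
centered Gaussian variables $Z_k$, with $\Var Z_k=\Var X_k$, such that
$\sum_{k\le n}(X_k-\E X_k-Z_k)$ is $o(n^{1/p})$ a.s.\ when $p>2$. When $p=2$, this
sum is $o(\sqrt{n\log\log n})$ a.s., and the running maximum of its absolute value
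is $o(\sqrt n)$ in probability.
\end{prop}

\noindent{\bf Proof.} The first assertion is the Marcinkiewicz--Zygmund law for
dominated variables. For the others we use Sakhanenko's theorem \cite{Sa}: for
$r>2$, finitely many independent centered variables $U_k$ can be coupled with
independent Gaussian variables $U_k'$ of the same means and variances, so that
$\E\max_l|\sum_{k\le l}(U_k-U_k')|^r\le C_r\sum_k\E|U_k|^r$.

Let $X_k'=X_k{\bf 1}_{\{|X_k|\le k^{1/p}\}}$ and $r=p+1$. Domination gives
$$\sum_k\Big(\frac{\E|X_k'|^r}{k^{r/p}}+\P(X_k\ne X_k')
+\frac{\E|X_k-X_k'|}{k^{1/p}}\Big)<\infty .$$
Apply Sakhanenko's theorem to $X_k'-\E X_k'$ on each interval $(2^j,2^{j+1}]$. The
Borel--Cantelli and Kronecker lemmas yield iid standard Gaussian variables
$\zeta_k$ with
$$\sum_{k\le n}\big(X_k-\E X_k-\sd(X_k')\zeta_k\big)=o(n^{1/p})\quad\text{a.s.}$$
Put $Z_k=\sd(X_k)\zeta_k$. The variables $Z_k-\sd(X_k')\zeta_k$ are independent,
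centered and Gaussian, with variances at most
$w_k=\E(\xi^2{\bf 1}_{\{\xi>k^{1/p}\}})$. If $p>2$, then $\sum w_kk^{-2/p}<\infty$,
so their partial sums are $o(n^{1/p})$ a.s. If $p=2$, their partial sums are the
values of a Brownian motion at times $o(n)$, and the claim follows.
\hfill$\square$

\section{Proof of Theorem \ref{main}}\label{S:main}

Put $E_j=(2^j,2^{j+1}]$ for $j\ge0$. The dyadic intervals $(a,b]$ with $a\ge1$ are
those contained in some $E_j$. For $k\in E_j$, the interval $(0,k]$ is the
disjoint union of $\{1\}$ and of at most $2j+1$ such intervals. We call this its
\emph{standard partition}.

\subsection{Admissible sequences}
Let $p\ge2$. Since $S(I^1)$ and $S(I^2)$ are independent, \eqref{almost} shows
that the numbers $c_I=\sd(S(I))$, $I\subset E_j$, satisfy the hypothesis of Lemma
\ref{topdown} with $a=C(j+1)^2$. Taking $v_k=g_k^2$ on each $E_j$ gives an
admissible sequence.

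By \eqref{almost}, $S(0,n]$ is within $O((\log n)^3)$, in $L^2$, of the sum of the
independent variables $S(I)$ over the standard partition. Hence every admissible
sequence satisfies $v(0,n]^{1/2}=\sd(S(0,n])+O((\log n)^4)$.

\subsection{Removing the large matrices}
Let $p\ge1$. Put $\delta=1/(4p)$ and $\beta=(1-\delta)/p$, so that
$3\delta\le\beta<1/p$. Fix $\gamma\in(\beta,1/p)$ and $q\ge2$ with
$\beta+7/q<\gamma$. Choose $b_0\ge0$ with $\P(\xi>b_0)\le1/2$, and set
$$b_k=b_0+k^\beta,\qquad \varepsilon_k={\bf 1}_{\{\xi_k>b_k\}},\qquad
X_k=\varepsilon_k\log\|Y_k\|.$$
Then $\E\varepsilon_k\le Ck^{\delta-1}$. Let $\tilde Y_k=Y_k$ if
$\varepsilon_k=0$. If $\varepsilon_k=1$, let $\tilde Y_k$ be a fresh sample from
the law of $Y_k$ conditioned on $\{\xi_k\le b_k\}$. A tilde will mark the objects
built from $(\tilde Y_k)$.

The sequence $(\tilde Y_k)$ is independent of $(\varepsilon_k,X_k)_{k\ge1}$. It
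satisfies $(M_p)$, because $\tilde\xi_k$ is stochastically smaller than $\xi_k$.
It satisfies $(G)$, because $\E\varepsilon_k\to0$. So Section \ref{S:aux} applies
to it.

Let $I=(a,b]\subset(0,n]$. Replace the factors of $A_I$ by those of $\tilde A_I$
one at a time, in increasing order. This gives
$$S(I)-\tilde S(I)=\sum_{k\in I}
\big(\log\|P_kY_kQ_k\|-\log\|P_k\tilde Y_kQ_k\|\big),$$
where $P_k=A_{(k,b]}$ and $Q_k=\tilde A_{(a,k-1]}$. The $k$th term vanishes when
$\varepsilon_k=0$. For $g=Y_k$ and for $g=\tilde Y_k$, two applications of Lemma
\ref{defect} compare $\log\|P_kgQ_k\|$ with $\log\|P_k\|+\log\|g\|+\log\|Q_k\|$.
We obtain
$$|S(I)-\tilde S(I)-X(I)|\le CU_n+\Theta_I,$$
where
$$U_n=\sum_{k\le n}\varepsilon_kV_k,\qquad
V_k=\tilde\xi_k+\sum_{0<|i-k|\le m}(\xi_i+\tilde\xi_i),$$
and $\|\Theta_I\|_r\le Cn^{-2}$ for $r\in\{1,2\}$, $r\le p$.

The variable $V_k$ is independent of $\varepsilon_k$, and the products
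$\varepsilon_kV_k$ are $2m$-dependent. Therefore $\E U_n\le Cmn^\delta$, and
$\Var U_n\le Cm^3n^\delta$ when $p\ge2$. It follows that
\begin{equation}\label{L1}
\E\max_{k\le n}\big|S(0,k]-\tilde S(0,k]-X(0,k]\big|\le Cn^{2\delta}
\end{equation}
and, when $p\ge2$, that
\begin{equation}\label{L2}
\|S(I)-\tilde S(I)-X(I)\|_2\le Cn^{2\delta}\qquad\text{for }I\subset(0,n].
\end{equation}
By \eqref{L1} and the Borel--Cantelli lemma along powers of $2$, almost surely
\begin{equation}\label{split}
S(0,n]-\Lambda_n=\big(\tilde S(0,n]-\E\tilde S(0,n]\big)
+\sum_{k\le n}(X_k-\E X_k)+O(n^\gamma).
\end{equation}

\subsection{The truncated walk}
Let $n=2^j$. For dyadic $I\subset E_j$, put $R_I=\tilde S(I)$ if $|I|=1$, and
$R_I=\tilde S(I)-\tilde S(I^1)-\tilde S(I^2)$ otherwise. These variables are
bounded, and $\|R_I\|_{2q}\le C(j+1)^2n^\beta$ by \eqref{almost}. Apply
Proposition \ref{coupling} on each $E_j$, with independent Brownian motions, and
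put $Z_1'=0$. We get independent centered Gaussian variables $Z_k'$, independent
of $(X_k)$, such that
\begin{equation}\label{light}
\Big\|\max_{I\subset E_j\text{ dyadic}}
\big|\tilde S(I)-\E\tilde S(I)-Z'(I)\big|\Big\|_q\le Cn^{\beta+6/q}.
\end{equation}

For $k\in E_j$, \eqref{almost} shows that $\tilde S(0,k]$ is within
$C(j+1)^3n^\beta$, in $L^q$, of the sum of the $\tilde S(I)$ over the standard
partition. Taking the maximum over $k\in E_j$ costs a factor $n^{1/q}$. Together
with \eqref{light}, this gives
$$\Big\|\max_{k\in E_j}\big|\tilde S(0,k]-\E\tilde S(0,k]-Z'(0,k]\big|\Big\|_q
\le Cn^{\beta+7/q}.$$
By the Borel--Cantelli lemma,
\begin{equation}\label{lightas}
\tilde S(0,k]-\E\tilde S(0,k]=Z'(0,k]+O(k^\gamma)\quad\text{a.s.}
\end{equation}

\subsection{The norm when $p<2$}
We have $\E\tilde\xi_k^2\le Ck^{\beta(2-p)}$. Write $\tilde S(E_j)$ as the sum of
the $R_I$. Those with a given length are independent, so \eqref{almost} gives
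$$\sd(\tilde S(E_j))\le C(j+1)^3n^{1/2+\beta(1-p/2)},\qquad n=2^j.$$
The exponent is smaller than $1/p$. With \eqref{light}, this shows that
$\sum_kk^{-2/p}\Var Z_k'<\infty$, and hence $Z'(0,n]=o(n^{1/p})$ a.s. Now
\eqref{split}, \eqref{lightas} and Proposition \ref{indep} prove $(i)$ for
$\log\|A_n\|$.

\subsection{The norm when $p\ge2$}
Let $(Z_k'')$ be given by Proposition \ref{indep} for the sequence $(X_k)$, using
fresh randomness. The variables $Z_k^0=Z_k'+Z_k''$ are independent, centered and
Gaussian. By \eqref{split} and \eqref{lightas}, items $(ii)$ and $(iii)$ hold for
$\log\|A_n\|$ with $Z^0$ in place of $Z$. It remains to change the variances
$u_k=\Var Z_k^0$ into $v_k$.

Let $n=2^j$ and let $I\subset E_j$ be dyadic. We have
$u(I)=\Var Z'(I)+\Var X(I)$, and $\tilde S(I)$ is independent of $X(I)$. So
\eqref{light}, \eqref{L2} and admissibility give
$$\big|u(I)^{1/2}-v(I)^{1/2}\big|\le Cn^{\beta+6/q}.$$
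Apply Lemma \ref{rotate} on $E_j$, with $g=(\sqrt{v_k})_{k\in E_j}$ and
$h_I=(\sqrt{u_k}\,{\bf 1}_{k\in I})_{k\in E_j}$. Write $Z_k^0=\sqrt{u_k}\,\zeta_k$
with $\zeta$ a standard Gaussian vector, and put $Z_k=\sqrt{v_k}\,(O\zeta)_k$ for
$k\in E_j$. Let $Z_1$ be a further independent variable with law
$\mathcal N(0,v_1)$.

The $Z_k$ are independent and have the required laws. Moreover
$Z^0(I)-Z(I)=\langle Oh_I-g_I,O\zeta\rangle$ is centered Gaussian, with standard
deviation at most $C(j+1)n^{\beta+6/q}$. A union bound and the standard partition
give $Z^0(0,k]-Z(0,k]=O(k^\gamma)$ a.s. This proves $(ii)$ and $(iii)$ for
$\log\|A_n\|$.

\subsection{Starting points}
Lemma \ref{defect} with $g=x$ gives
$$\sup_{\|x\|=1}\E\max_{k\le n}\big(\log\|A_k\|-\log\|A_kx\|\big)
\le C(\log n)^2.$$
This yields the uniform statement in $(ii)$. By the Borel--Cantelli lemma along
powers of $2$, it also gives $\log\|A_n\|-\log\|A_nx\|=O((\log n)^4)$ a.s.\ for
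each $x$. The theorem is proved. \hfill$\square$

\section{Proofs of the intermediate results}\label{S:int}

\subsection{Proof of Proposition \ref{coupling}}\label{S:cou}
We may assume that $D=1$ and $s\ge1$. Constants in this proof depend only on $q$.
Let $\D_j$ be the set of intervals of $\D$ of length $2^j$.

\smallskip
\noindent\emph{Step 1: revealing the variables $R_I$, one length at a time.}
Take independent Brownian motions $W^I$, $I\in\D$, independent of $\omega$, and
put
$$\eta^I_t=tR_I+W^I_t,\qquad 0\le t\le t_*:=n^2.$$
For $0\le j\le s$, let $\G_{j,t}$ be generated by the whole paths $\eta^I$ with
$|I|<2^j$, and by the paths $\eta^J$, $J\in\D_j$, up to time $t$. Thus $\G_{0,0}$
is trivial and $\G_{j,t_*}=\G_{j+1,0}$.

Fix $j$, and write $\E_t$, $\Var_t$, $\Cov_t$ for conditioning on $\G_{j,t}$. The
conditional law of $\omega$ at time $t$ is its conditional law at time $0$, tilted
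by $\exp\sum_{J\in\D_j}(R_J\eta^J_t-tR_J^2/2)$. We use the standard filtering
formula \cite{FKK}, which follows from this by It\^o's formula. The processes
$$\hat W^J_t=\eta^J_t-\int_0^t\E_u(R_J)\,du,\qquad J\in\D_j,$$
form a Brownian motion $\hat W$ in $\R^{\D_j}$ for the filtration $(\G_{j,t})_t$,
and
$$d\,\E_t(R_I)=\langle r_I(t),d\hat W_t\rangle,\qquad
r_I(t)=\big(\Cov_t(R_I,R_J)\big)_{J\in\D_j}.$$

In Steps 1 to 3 we consider only intervals $I$ with $|I|\ge2^j$. Every observation
generating $\G_{j,t}$ concerns a single interval of $\D_j$. So the blocks
$(\omega_k)_{k\in J}$, $J\in\D_j$, are conditionally independent. The vector
$r_I(t)$ is supported on the coordinates $J\subset I$, and it is a function of
$(\omega_k)_{k\in I}$ and $(W^{I'})_{I'\subset I}$. The same is true of
$$h_I(t)=\sum_{I'\subset I,\ |I'|\ge2^j}r_{I'}(t).$$
Hence vectors $h_I(t)$ attached to disjoint intervals are independent and have
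disjoint supports.

The $R_J$, $J\in\D_j$, are conditionally uncorrelated. By Bessel's inequality,
$$|r_I(t)|^2\le\Var_t(R_I)\max_{J\in\D_j}\Var_t(R_J).$$
We have $\|\Var_t(R_I)\|_q\le1$. For $J\in\D_j$, comparing $R_J$ with $\eta^J_t/t$
gives $\Var_t(R_J)\le t^{-2}\E_t((W_t^J)^2)$. So $\|\Var_t(R_J)\|_q\le C/(1+t)$,
and
\begin{equation}\label{rho}
\big\||r_I(t)|\big\|_q\le\rho_t:=Cn^{1/(2q)}(1+t)^{-1/2}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the lengths $|h_I(t)|$ are nearly deterministic.}
Let $\ell=(\ell_1,\dots,\ell_K)$ have independent nonnegative coordinates, and let
$\ell^*$ be an independent copy. Then
$$\big||\ell|-|\ell^*|\big|\le
\frac{\big|\sum_i(\ell_i^2-\ell_i^{*2})\big|}
{\big(\sum_i(\ell_i^2+\ell_i^{*2})\big)^{1/2}}.$$
Exchanging $\ell_i$ and $\ell_i^*$ preserves the joint law and the denominator.
Making these exchanges at random and applying Khintchine's inequality, we get
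\begin{equation}\label{khin}
\big\||\ell|-|\ell^*|\big\|_q\le C\Big\|\max_i|\ell_i-\ell_i^*|\Big\|_q
\le CK^{1/q}\max_i\|\ell_i-\ell_i^*\|_q .
\end{equation}

Fix $t$, and put $w_I=\big\||h_I|-|h_I^*|\big\|_q$, where the star denotes an
independent copy of the whole system. Let $K=2^{\lceil\sqrt s\,\rceil}$. If
$|I|<K2^j$, then $w_I\le4K\rho_t$ by \eqref{rho}. Otherwise, cut $I$ into $K$
equal parts $I_1,\dots,I_K$. The difference $h_I-\sum_ih_{I_i}$ is a sum of $K-1$
vectors $r_{I'}$, and $|\sum_ih_{I_i}|^2=\sum_i|h_{I_i}|^2$. So \eqref{khin} gives
$$w_I\le CK^{1/q}\max_iw_{I_i}+2K\rho_t.$$
After at most $\sqrt s$ iterations we obtain $w_I\le e^{C\sqrt s}n^{1/q}\rho_t$.

Put $c_I=\big\||h_I|\big\|_2$. Then $\big\||h_I|-c_I\big\|_q\le2w_I$, and
$|c_I-(c_{I^1}^2+c_{I^2}^2)^{1/2}|\le\rho_t$ when $|I|>2^j$. Lemma \ref{topdown},
applied to the tree whose leaves are $\D_j$, provides a deterministic
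$g(t)\in\R_+^{\D_j}$, measurable in $t$, with
$\big||g_I(t)|-c_I\big|\le s\rho_t$. There are fewer than $2n$ intervals, so
\begin{equation}\label{at}
a_t:=\max_I\Big(|r_I(t)|+\big||h_I(t)|-|g_I(t)|\big|\Big)
\quad\text{satisfies}\quad \|a_t\|_q\le\frac{Cn^{3/q}}{\sqrt{1+t}}.
\end{equation}

\smallskip
\noindent\emph{Step 3: rotating the Brownian motion.}
For $J\in\D_j$, the only coordinate of $h_J(t)$ that can be nonzero is
$\Var_t(R_J)\ge0$. Lemma \ref{rotate} therefore gives a progressively measurable
orthogonal matrix $O_t$ with
$$|O_th_I(t)-g_I(t)|\le(6s+1)a_t\qquad\text{for all }I.$$
By L\'evy's theorem, $B_t=\int_0^tO_u\,d\hat W_u$ is a Brownian motion for
$(\G_{j,t})_t$. Writing $g^J$ and $B^J$ for coordinates, define
$$\zeta_J=\int_0^{t_*}g^J(t)\,dB^J_t,\qquad J\in\D_j.$$
These variables are independent, centered and Gaussian. They are
$\G_{j,t_*}$-measurable, and jointly independent of $\G_{j,0}$. Put
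$$M_I^{(j)}=\int_0^{t_*}\langle h_I,d\hat W\rangle
=\int_0^{t_*}\langle O_th_I(t),dB_t\rangle .$$
The Burkholder--Davis--Gundy and Minkowski inequalities, with \eqref{at}, give
\begin{equation}\label{phase}
\Big\|M_I^{(j)}-\sum_{J\in\D_j,\,J\subset I}\zeta_J\Big\|_q
\le Cs\Big(\int_0^{t_*}\|a_t\|_q^2\,dt\Big)^{1/2}\le Cs^{3/2}n^{3/q}.
\end{equation}
Also $g^J(t)\le(s+1)\rho_t$, so $\|\zeta_J\|_q\le Cs^{3/2}n^{1/(2q)}$.

\smallskip
\noindent\emph{Step 4: summing over $j$.}
By Step 3, the whole family $(\zeta_J)_{J\in\D}$ is independent. For $I\in\D_l$
the sums telescope:
$$\sum_{j=0}^lM_I^{(j)}=\sum_{i=0}^l\ \sum_{I'\in\D_i,\,I'\subset I}
\big(\E(R_{I'}\mid\G_{i,t_*})-\E R_{I'}\big).$$
For $I'\in\D_i$, the variable $\eta^{I'}_{t_*}/t_*$ is $\G_{i,t_*}$-measurable.
Hence
$$\|R_{I'}-\E(R_{I'}\mid\G_{i,t_*})\|_q\le2\|W^{I'}_{t_*}/t_*\|_q\le C/n.$$
With \eqref{phase}, this gives
$$\Big\|T(I)-\E T(I)-\sum_{J\in\D,\,J\subset I}\zeta_J\Big\|_q
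\le Cs^{5/2}n^{3/q}.$$

Let $Z_k$ be the sum of the $\zeta_J$ over those $J\in\D$ whose last point is $k$.
The $Z_k$ are independent, centered and Gaussian. The sum $Z(I)$ differs from
$\sum_{J\subset I}\zeta_J$ by at most $s$ terms $\zeta_J$. So the last bound also
holds with $Z(I)$ in place of that sum. Taking the maximum over $I$ costs a factor
$(2n)^{1/q}$, and the proposition follows. \hfill$\square$

\subsection{Proof of Proposition \ref{escape}}\label{S:esc}
Fix $1\le i\le d-1$. Equip $\Gr_i$ with the distance $\varrho(W,W')$ given by the
Hilbert--Schmidt norm of the difference of the orthogonal projections. If
$\theta(W,W')$ is the largest distance from a unit vector of $W$ to $W'$, then
$\theta\le\varrho\le\sqrt d\,\theta$. So $g$ and $g^{-1}$ act with Lipschitz
constant at most $\lambda(g)=\sqrt d\,N(g)^2$. Note that
$\lambda(Y_k)\le e^{a\xi_k}$, with $a=2+\log d$.

For $0<\alpha\le1/2$, $r>0$ and a finite signed measure $\nu$ on $\Gr_i$, set
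$$K_r(x,y)=\Big(1+\frac{\varrho(x,y)^2}{r^2}\Big)^{-\alpha},\qquad
\En_r(\nu)=\iint K_r\,d\nu\,d\nu .$$
The kernel $K_r$ is a mixture of Gaussian kernels on a Euclidean space. It is
therefore positive definite, and $\En_r^{1/2}$ is a Hilbert seminorm. We shall use
the bounds
\begin{equation}\label{kernel}
K_r(gx,gy)\le K_{\lambda(g)r}(x,y)\le\lambda(g)^{2\alpha}K_r(x,y),\qquad
\varrho\,K_r\le C_d\,r^{2\alpha}.
\end{equation}
Write $\tau*\nu=\int g\nu\,\tau(dg)$.

\begin{lem}\label{LY}
There are $M,\alpha,C,k_0$ and $\rho<1$ with the following property. For
$k\ge k_0$, the event $\{\lambda(A_{(k,k+n_0]})\le M\}$ has probability at least
$1/2$, and the law $\tau$ of $A_{(k,k+n_0]}$ conditioned on this event satisfies
$$\En_r(\tau*\nu)\le\rho\,\En_r(\nu)+Cr^{2\alpha}$$
for every $r>0$ and every probability $\nu$ on $\Gr_i$.
\end{lem}

\noindent{\bf Proof.} By tightness, the probability of the event tends to $1$ as
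$M\to\infty$, uniformly in $k$. Suppose that, for every large integer $l$, the
inequality fails with $M=C=k_0=l$, $\alpha=1/l$ and $\rho=1-1/l$. Choose
counterexamples $\tau_l,\nu_l,r_l$, and let $\En$ and $K$ be the corresponding
energy and kernel. Define the probabilities
$$\pi_l(dx)=\En(\nu_l)^{-1}\Big(\int K(x,y)\,\nu_l(dy)\Big)\nu_l(dx).$$
Along a subsequence, $\pi_l\to\pi$ and $\tau_l\to\tau$, where $\tau$ is one of the
limit points in $(G)$.

Since $l^{2/l}\to1$, \eqref{kernel} applied to $g$ and $g^{-1}$ gives
$K(gx,gy)=(1+o(1))K(x,y)$, uniformly in $x,y$ and $g\in\supp\tau_l$. In particular
$\En(\tau_l*\nu_l)\le(1+o(1))\En(\nu_l)$. The failure of the inequality then
implies that $r_l^{2/l}=o(\En(\nu_l))$, and that
\begin{equation}\label{par}
\iint\En(g\nu_l-g'\nu_l)\,\tau_l(dg)\tau_l(dg')
=2\int\En(g\nu_l)\,\tau_l(dg)-2\En(\tau_l*\nu_l)=o(\En(\nu_l)).
\end{equation}

Let $f:\Gr_i\to[0,1/2]$ be Lipschitz, and put $\bar f=(1-f^2)^{1/2}$. Then
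$$|f(x)f(y)+\bar f(x)\bar f(y)-1|\le C_f\,\varrho(x,y).$$
By \eqref{kernel}, every signed measure $\chi$ of total variation at most $2$
satisfies
\begin{equation}\label{mult}
\En(f\chi)\le\En(f\chi)+\En(\bar f\chi)\le\En(\chi)+C_f\,r_l^{2/l}.
\end{equation}
On the other hand,
$$\En(f\cdot g\nu_l)=\iint f(gx)f(gy)K(gx,gy)\,\nu_l(dx)\nu_l(dy).$$
Replacing $f(gy)$ by $f(gx)$ costs at most $C_fr_l^{2/l}$, by \eqref{kernel}.
Hence, uniformly in $g\in\supp\tau_l$,
$$\En(f\cdot g\nu_l)/\En(\nu_l)=\pi_l(f^2\circ g)+o(1).$$
The triangle inequality for $\En^{1/2}$, with \eqref{par} and \eqref{mult}, now
gives
$$\iint\big|\pi_l(f^2\circ g)^{1/2}-\pi_l(f^2\circ g')^{1/2}\big|^2
\,\tau_l(dg)\tau_l(dg')\longrightarrow0 .$$
The integrand is bounded and jointly continuous in $(\pi_l,g,g')$. So
$g\mapsto\pi(f^2\circ g)$ is $\tau$-almost surely constant. Letting $f$ run
through a suitable countable family, we find that $g\pi$ is $\tau$-almost surely
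constant. This contradicts $(G)$. \hfill$\square$

\begin{lem}\label{atoms}
There are $C,c>0$ such that, for every interval $J$, every $t\ge1$ and all
$W,W'\in\Gr_i$,
$$\P\big(\xi(J)\le t,\ \varrho(A_JW,W')\le e^{-(a+1)t}\big)\le Ce^{-c|J|}.$$
\end{lem}

\noindent{\bf Proof.} We may assume $|J|\le t$, since $\xi_k\ge1$. Cut $J$ into
blocks $(k,k+n_0]$ and a remainder. Call a block good if $k\ge k_0$ and
$\lambda(A_{(k,k+n_0]})\le M$. Let $H$ be the number of good blocks.

Condition on the set of good blocks and on all the matrices outside them. On
$\{\xi(J)\le t\}$, the product of the $\lambda(Y_k)$ over these outside matrices
is at most $e^{at}$, so we restrict to conditionings with this property. The
products over the good blocks are conditionally independent, with the laws of
Lemma \ref{LY}. Let $\nu$ be the conditional law of $A_JW$, and let
$r=e^{-(a+1)t}$.

Remove the factors one by one, starting from the left. For an outside matrix $g$
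use $\En_u(g\chi)\le\En_{\lambda(g)u}(\chi)$, valid for probabilities $\chi$. For
a good block use Lemma \ref{LY}. The scale never exceeds $e^{-t}$, and the energy
of a point mass is $1$. Hence
$$\nu\big(\varrho(\cdot,W')\le r\big)^2\le5^\alpha\En_r(\nu)
\le C\big(\rho^H+e^{-2\alpha|J|}\big).$$
The blocks are good independently, each with probability at least $1/2$ when
$k\ge k_0$. So $\E\rho^{H/2}\le Ce^{-c|J|}$. \hfill$\square$

\smallskip
We now prove, by induction on $i\in\{0,\dots,d-1\}$, that there are $C_i,c_i>0$
such that
\begin{equation}\label{ind}
\P\big(\xi(J)\le t,\ \dist(A_Jx,W)\le e^{-C_it}\big)\le C_ie^{-c_i|J|}
\end{equation}
for all $J$, all $t\ge1$, all unit vectors $x$ and all subspaces $W$ of dimension
$i$. For $i=0$ the event is empty when $C_0=2$.

Let $i\ge1$. We may assume $|J|\ge2$. Split $J$ into an earlier part $J_1$ and a
later part $J_2$, whose lengths differ by at most one. Put $z=A_{J_1}x$ and
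$W'=A_{J_2}^{-1}W$. The event in \eqref{ind} is contained in
$$F'=\big\{\xi(J_1)\le t,\ \xi(J_2)\le t,\ \dist(z,W')\le e^{(1-C_i)t}\big\}.$$
Resample the matrices indexed by $J_2$ independently, and let $A''$, $W''$, $F''$
be the resulting product, subspace and event. By the Cauchy--Schwarz inequality,
$\P(F')^2\le\P(F'\cap F'')$. Let $\theta=\theta(W',W'')$ and $b=2a+1+\log d$.

Suppose that $\theta<e^{-bt}$. On $F''$ we then have
$$\varrho(A''W',W)\le e^{at}\sqrt d\,\theta\le e^{-(a+1)t}.$$
Conditionally on $W'$, Lemma \ref{atoms} bounds the probability of this case by
$Ce^{-c|J_2|}$.

Suppose that $\theta\ge e^{-bt}$. Let $w\in W'$ be a top right singular vector of
the orthogonal projection of $W'$ into $(W'')^\perp$, and let
$W_1=W'\cap w^\perp$. Every $z'\in W'$ satisfies
$\dist(z',W'')\ge\theta\dist(z',W_1)$. Taking for $z'$ the projection of $z$ on
$W'$, we find that on $F'\cap F''$,
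$$\dist(z,W_1)\le\frac{2\dist(z,W')+\dist(z,W'')}{\theta}
\le3e^{(1+b-C_i)t}\le e^{-C_{i-1}t},$$
provided $C_i\ge C_{i-1}+b+3$. The subspace $W_1$ has dimension $i-1$ and is
independent of the matrices indexed by $J_1$. By the induction hypothesis, this
case has probability at most $C_{i-1}e^{-c_{i-1}|J_1|}$. This proves \eqref{ind}.

Finally, apply \eqref{ind} with $W=y^\perp$ and $t=2^l$, for $0\le l\le|J|$. We
get
$$\P\big(|\langle A_Jx,y\rangle|<e^{-2C_{d-1}\xi(J)}\big)
\le(|J|+1)C_{d-1}e^{-c_{d-1}|J|}+\P\big(\xi(J)>2^{|J|}\big).$$
The last term is at most $|J|2^{-|J|}\E\xi$, and Proposition \ref{escape} follows.
\hfill$\square$

\subsection{Proof of Proposition \ref{iid}}
$(a)$ An invariant probability gives a deterministic image for every convolution
power of $\mu$. Conversely, suppose that all these powers have one. Let
$\mathcal M_n$ be the set of probabilities $\nu$ on $\bigsqcup_{i=1}^{d-1}\Gr_i$
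such that $g\nu$ is the same for all $g\in(\supp\mu)^n$. These sets are nonempty,
compact, convex and decreasing. Fix $g_0\in\supp\mu$. Then
$g_0\mathcal M_{n+1}\subset\mathcal M_n$, so $g_0$ preserves
$\bigcap_n\mathcal M_n$ and has a fixed point $\nu$ in it. As
$\nu\in\mathcal M_1$, it is fixed by all of $\Gamma_\mu$. One of its restrictions
to the $\Gr_i$ is nonzero, and this proves the equivalence.

Now let $\mu$ be strongly irreducible and proximal, and suppose that $\nu$ is an
invariant probability on $\Gr_i$. Take a proximal $g\in\Gamma_\mu$, with dominant
eigenline $L$ and complementary invariant hyperplane $P$. If $W\not\subset P$,
every limit point of $g^nW$ contains $L$. By Poincar\'e recurrence, $\nu$-almost
every $W$ contains $L$ or lies in $P$. By invariance, the same holds with
$(hL,hP)$ in place of $(L,P)$, for each $h\in\Gamma_\mu$.

Let $H^\circ$ be the Zariski identity component of the Zariski closure of
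$\Gamma_\mu$. It is an irreducible variety, it acts irreducibly on $\R^d$ and on
the dual space, and $\Gamma_\mu\cap H^\circ$ is Zariski dense in it. We can
therefore choose $h_1,\dots,h_{2d-1}\in\Gamma_\mu$ successively, so that any $d$
of the lines $h_lL$ span $\R^d$ and any $d$ of the hyperplanes $h_lP$ meet only in
$0$. A proper nonzero subspace contains at most $d-1$ of these lines and lies in
at most $d-1$ of these hyperplanes. This is a contradiction.

$(b)$ By \eqref{almost}, $|\Lambda_{2n}-2\Lambda_n|\le C(\log2n)^2$. Summing along
the sequence $2^ln$, $l\ge0$, gives the first claim. If $p\ge2$, the numbers
$s_j=\sd(S(0,2^j])$ satisfy $|s_{j+1}-\sqrt2\,s_j|\le C(j+1)^2$. So $2^{-j/2}s_j$
has a limit $\sigma$, and $|s_j-2^{j/2}\sigma|\le C(j+1)^2$. Thus $v_k=\sigma^2$
is admissible, and $n^{-1}\Var(\log\|A_n\|)\to\sigma^2$ by Theorem \ref{main}.
\hfill$\square$

\section{Extension to matrix coefficients}\label{S:ext}

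We prove Theorem \ref{coef}. For large $n$, put $J_n=(n-m,n]$ with $m=m(n)$. Apply
Proposition \ref{escape} to $J_n$ and to the direction of $A_{n-m}x$, which is
independent of the matrices indexed by $J_n$. Outside an event of probability at
most $Ce^{-cm}$,
$$|\langle A_nx,y\rangle|\ge e^{-C\xi(J_n)}\|A_{n-m}x\|
\ge e^{-(C+1)\xi(J_n)}\|A_nx\|.$$
These probabilities are summable in $n$. It remains to show that
$\xi(J_n)=o(n^{1/p})$ a.s.

By $(M_p)$ and the Borel--Cantelli lemma, $\max_{k\le n}\xi_k=o(n^{1/p})$ a.s. The
probability that two of the variables $\xi_k$, $k\in J_n$, exceed $n^{1/p}/m^2$ is
at most $m^2(Cm^{2p}/n)^2$, which is summable. So almost surely, for all large
$n$,
$$\xi(J_n)\le\max_{k\le n}\xi_k+n^{1/p}/m,$$
and the right-hand side is $o(n^{1/p})$. \hfill$\square$

\end{document}
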